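\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frf}{\mathfrak f}
\newcommand{\frp}{\mathfrak p}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\brho}{{\boldsymbol\rho}}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
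\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title[Prime Divisors of Zeta Values]{Completely Split Prime Divisors of Zeta Values of Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any CM field and let $\ell$ be an odd prime. We prove that the relative class number of every sufficiently high layer $K_n$ of the cyclotomic $\Z_\ell$-extension of $K$ has a prime factor congruent to $1$ modulo $\ell^{n-t}$. Here $t$ is an explicit constant, which is zero if $\ell$ is unramified in $K$. The part of the class number composed of such primes grows faster than any exponential function of the degree. The same holds for the groups $K_{4j-2}$ of totally real fields. These results follow from a theorem on the critical values of Hecke and Artin $L$-functions: the ideals generated by their cyclotomic twists satisfy no fixed multiplicative relation beyond the Artin formalism. We also determine the field generated by a single twisted value, which settles a question of Jun, Lee and Sun, and we show that the minus class groups in one tower determine the relative zeta function.
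\end{abstract}
\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}\label{section: introduction}

The relative class number of an imaginary abelian field is essentially a product of generalized Bernoulli numbers, and these numbers are generated by the rational function $t/(1-t)$. Through this function one can follow a given prime along a cyclotomic tower. Shintani \cite{Shi76} found rational generating functions for the Hecke $L$-values of an arbitrary totally real field, and Bannai, Hagihara, Yamada and Yamamoto \cite{BHYY23} assembled them into one equivariant cohomology class, with a view to arithmetic applications. There is, however, an obstacle to using this class as one uses $t/(1-t)$. Its value at a torsion point is a sum over cones, and the number of cones is unbounded along a tower.

In this article we study the prime factors of these $L$-values by a method which does not need to examine the individual cones. It has three steps. First, we divide an $L$-value by a suitable Galois conjugate. This removes the conductor and the Gauss sum from the functional equation, and leaves an algebraic number whose conjugates are all Euler products. Second, we show that these conjugates are distributed like a function of infinitely many independent points of the unit circle. Third, we show by an auxiliary polynomial that an algebraic number with such a distribution must have a very large denominator. The choice of conjugates in the first step lets us prescribe which primes may enter that denominator.

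Fix a prime $\ell$. Let $\Q_\infty$ be the $\Z_\ell$-extension of $\Q$ and $\Q_n$ its subfield of degree $\ell^n$. For a number field $K$ we put $K_n=K\Q_n$. If $K$ is a CM field, we write $h_n^-$ for the relative class number of $K_n$. The basic result for abelian fields is due to Washington \cite{Was78}, and was derived from the generating function by Sinnott \cite{Sin87}.

\begin{theorem}[Washington]\label{theorem: Washington}
If $K$ is abelian over $\Q$ and $p\neq\ell$ is a prime, then the power of $p$ dividing the class number of $K_n$ is bounded independently of $n$.
\end{theorem}

For imaginary $K$ the numbers $h_n^-$ grow rapidly, so one is led to ask which primes account for the growth. Tables suggest primes congruent to $1$ modulo the degree of the layer. For example, $\Q(\zeta_{49})$ and $\Q(\zeta_{81})$ have relative class numbers $43\equiv1\pmod 7$ and $2593\equiv1\pmod{27}$. We will show that such primes occur in every high layer, over every CM field. We measure their contribution as follows.

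\begin{definition}\label{def: size}
Let $x$ be a nonzero element of a number field $E$, and let $\cP$ be a set of rational primes. The \emph{size of $x$ at $\cP$} is
\[
 \|x\|_\cP=\frac1{[E:\Q]}\sum_{p\in\cP}\sum_{\frp\mid p}|\ord_\frp x|\,\log N\frp .
\]
We write $\|x\|$ when $\cP$ is the set of all primes.
\end{definition}

The size does not depend on $E$, is unchanged by conjugation and inversion, and satisfies $\|xy\|_\cP\le\|x\|_\cP+\|y\|_\cP$. Let $\mu$ be the torsion subgroup of $\Z_\ell^\times$. We define sets of primes
\[
 \cP_m=\{p\mid p\equiv1\bmod\ell^m\},\qquad
 \cQ_m=\{p\mid p\equiv\eta\bmod\ell^m\text{ for some }\eta\in\mu\}.
\]
Any given prime lies outside $\cQ_m$ for large $m$. Let $X_n$ be the set of characters of exact order $\ell^n$ of $\Gamma=\Gal(\Q_\infty/\Q)$. For a number field $F$, let $\chi_F$ denote the restriction of $\chi$ to the absolute Galois group $G_F$. Our principal result is the following.

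\begin{theorem}\label{theorem: introduction}
Suppose that $\ell$ is odd.
\begin{enumerate}
\item {\upshape(Theorem \ref{theorem: main})} Let $F$ be a totally real field, let $k\ge1$, and let $\psi$ be a finite Hecke character of $F$ with sign $(-1)^k$ at every real place. Define $t$ by $M\cap\Q_\infty=\Q_t$, where $M$ is the Galois closure over $\Q$ of the field cut out by $\psi$. Then
\[
 \lim_{n\to\infty}\ \min_{\chi\in X_n}\|L(\psi\chi_F,1-k)\|_{\cP_{n-t}}=\infty .
\]
\item {\upshape(Corollary \ref{cor: class numbers})} Let $K$ be a CM field whose Galois closure meets $\Q_\infty$ in $\Q_t$. For any $A>1$ and all sufficiently large $n$, the part of $h_n^-/h_{n-1}^-$ composed of primes $p\equiv1\pmod{\ell^{n-t}}$ is an integer greater than $A^{[K_n:\Q]}$. The same is true of the orders of $K_{2k-2}(\cO_{F_n})$, for $F$ totally real and $k\geq2$ even.
\end{enumerate}
\end{theorem}

Thus, if $\ell$ is unramified in $K$, then for all large $n$ the class group of $K_n$ has an element of prime order greater than $[K_n:K]$. This is an analogue for class numbers of the consequence of Zsigmondy's theorem that $a^m-1$ has a prime factor congruent to $1$ modulo $m$. It appears to be new even for $K=\Q(\zeta_\ell)$.

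The method also describes the relations among the ideals generated by $L$-values. Let $R_k$ be the group of virtual characters of $G_\Q$ generated by the Artin representations on which complex conjugation acts as the scalar $(-1)^k$. Here $\ell=2$ is allowed.

\begin{theorem}\label{theorem: introduction two}
\leavevmode
\begin{enumerate}
\item {\upshape(Theorem \ref{theorem: independence})} Take finitely many $\theta_{\eta,k}\in R_k$, indexed by pairs $(\eta,k)$ with $\eta\in\mu$ and $k\ge1$, not all zero. Then there is a constant $c$ such that
\[
 \lim_{n\to\infty}\ \min_{\chi\in X_n}\Bigl\|\prod_{\eta,k}L(\theta_{\eta,k}\chi^\eta,1-k)\Bigr\|_{\cQ_{n-c}}=\infty .
\]
\item {\upshape(Corollary \ref{cor: fields})} Let $\theta\in R_k$ be nonzero. For large $n$ and $\chi\in X_n$, the number $L(\theta\chi,1-k)$, the ideal which it generates, and the character $\theta\chi$ have the same stabilizer in $G_\Q$.
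\item {\upshape(Corollary \ref{cor: determination})} For a CM field $K$ with $K\cap\Q_\infty=\Q$, the $\Gamma$-modules $\Cl(K_n)^-$ determine $\zeta_K/\zeta_{K^+}$, even after finitely many primes are inverted.
\end{enumerate}
\end{theorem}

Earlier work on the prime factors of $h_n^-$ in abelian towers mainly excludes primes; see Horie \cite{Hor05} and Ichimura and Nakajima \cite{IN12}. Congruences for the prime factors of relative class numbers of prime conductor were studied by Lehmer \cite{Leh77}. The field generated by a twisted Hecke $L$-value was studied by Jun, Lee and Sun and by Kwon and Sun \cite{KS24}; Remark \ref{rem: JLS} gives the comparison. Averaging $L$-values over Galois orbits in a tower goes back to Rohrlich \cite{Roh84}, and random Euler products are a standard model for values at $s=1$ (see \cite{GS03}). Our auxiliary polynomial is a relative form of Fekete's application of Minkowski's theorem \cite{Fek23}, and its use is in the spirit of Bilu's theorem \cite{Bil97}. Heights were applied in a different way to class groups of CM fields by Amoroso and Dvornicich \cite{AD03}.

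Our results produce prime divisors, and give no upper bound at a fixed prime. In particular, we do not prove Theorem \ref{theorem: Washington} for general CM fields, nor the vanishing of Iwasawa's $\mu$-invariant.

\tableofcontents

We proceed as follows. In \S\ref{section: values} we recall the algebraic properties of the critical values and simplify the functional equation for a quotient of two twists. In \S\ref{section: Euler} we find the limiting distribution of the resulting Euler products. The criterion for large denominators is proved in \S\ref{section: denominators}. We combine these in \S\ref{section: independence} to obtain Theorem \ref{theorem: introduction two}, and we prove Theorem \ref{theorem: introduction} in \S\ref{section: split}.

\section{Twisted Critical Values}\label{section: values}

This section collects the facts on $L$-values that we need. We regard $\ol\Q$ as a subfield of $\C$. All $L$-functions are primitive, and we identify finite Hecke characters with Galois characters. Since $\Gamma=\Z_\ell^\times/\mu$, each $\chi\in X_n$ is an even Dirichlet character modulo $\ell^{n+2}$, and $\chi^a$ is defined for $a\in\Z_\ell$. The phrase ``for large $n$'' is always meant uniformly in $\chi\in X_n$.

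By Serre's variant of Brauer's theorem \cite[Chapitre III, \S1]{Tat84}, every $\theta\in R_k$ can be written as
\begin{equation}\label{eq: Brauer}
 \theta=\sum_i n_i\Ind_{F_i}^\Q\psi_i\qquad(n_i\in\Z),
\end{equation}
where $F_i$ is totally real and $\psi_i$ is a finite Hecke character with sign $(-1)^k$ at every real place. Then $L(\theta\chi,s)=\prod_iL(\psi_i\chi_{F_i},s)^{n_i}$.

For a fixed character $\psi$ of a field $F$, the conductor exponent of $\psi\chi_F$ at any place $v\mid\ell$ tends to infinity with $n$. Indeed, the norms of the units of $F_v$ form an open subgroup of $\Z_\ell^\times$. In particular, $\psi\chi_F$ is non-real and ramified at all $v\mid\ell$ for large $n$.

Let $F$ be totally real, and let $\varphi$ be a nontrivial character of conductor $\frf$ with sign $(-1)^k$ at every real place. Hecke's functional equation gives
\begin{equation}\label{eq: functional equation}
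 L(\varphi,1-k)=C_{F,k}\,N\frf^{\,k-1}\Bigl(\prod_{v\nmid\infty}\tau(\varphi_v)\Bigr)L(\ol\varphi,k),
\end{equation}
where $C_{F,k}\neq0$ depends only on $F$ and $k$. The local Gauss sum is
\[
 \tau(\varphi_v)=\sum_{u\in(\cO_v/\frp_v^m)^\times}\varphi_v(u/\gamma)^{-1}\,\mathbf e_v(u/\gamma).
\]
Here $m$ is the conductor exponent, $\mathbf e_v$ is the standard additive character, and $\gamma$ generates $\frp_v^m$ times the local different. If $m=0$, the sum means $\varphi_v(\gamma)$. Since $L(\ol\varphi,k)\ne0$, we have $L(\varphi,1-k)\neq0$.

\begin{proposition}\label{prop: algebraic}
\leavevmode
\begin{enumerate}
\item Let $\theta\in R_k$. For large $n$ and $\chi\in X_n$, the value $L(\theta\chi,1-k)$ is a nonzero algebraic number, and
\[
 L(\theta\chi,1-k)^\sigma=L(\theta^\sigma\chi^\sigma,1-k)\qquad(\sigma\in G_\Q).
\]
\item If $\varphi$ is as above and $\frf\neq(1)$, then $L(\varphi,1-k)$ is integral at every prime not dividing $N\frf$.
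\end{enumerate}
\end{proposition}

\begin{proof}
Both statements are well known. The partial zeta functions of a totally real field are rational at nonpositive integers, by the theorem of Klingen and Siegel (see \cite{Shi76}). Together with \eqref{eq: Brauer}, this gives (1).

Statement (2) can be read off from the Shintani generating class $\mathcal G$. By \cite[Theorem 5.1]{BHYY23}, extended to arbitrary class number in \cite[\S2]{BHYY22}, we have
\[
 L(\varphi,1-k)=\sum_\xi c_\varphi(\xi)\,\partial^{k-1}\mathcal G(\xi).
\]
The sum is over finitely many nontrivial additive characters $\xi$ of groups $\fra/\frf\fra$, and each $N\frf\cdot c_\varphi(\xi)$ is an algebraic integer. The value $\partial^{k-1}\mathcal G(\xi)$ is a finite sum of values at $\xi$ of functions
\[
 \partial^{k-1}\Bigl(\frac{\sum_\alpha t^\alpha}{\prod_j(1-t^{\alpha_j})}\Bigr),\qquad \xi(\alpha_j)\neq1,
\]
where the numerator is a finite sum. The operator $\partial$ multiplies $t^\alpha$ by $N(\alpha)/N\fra$, and so has integer coefficients. Each $1-\xi(\alpha_j)$ is a unit away from $N\frf$, and (2) follows.
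\end{proof}

The next lemma rests on the familiar behaviour of Gauss sums under a twist of small conductor (compare \cite{Tat77}).

\begin{lemma}\label{lem: quotient}
Let $\theta\in R_k$, let $\e$ be a character of $\Gamma$ of order dividing $\ell^c$, and put $\rho=\ell^c\theta\cdot(\e-1)\in R_k$. For large $n$ and $\chi\in X_n$, we have
\[
 L(\rho\chi,1-k)=L(\ol\rho\,\ol\chi,k).
\]
\end{lemma}

\begin{proof}
By \eqref{eq: Brauer}, we may take $\theta=\Ind_F^\Q\psi$. Put $\varphi=\psi\chi_F$. For large $n$, the characters $\varphi$ and $\varphi\e_F$ have the same conductor and the same signs. By \eqref{eq: functional equation}, it suffices to show that $\tau(\varphi_v\e_v)/\tau(\varphi_v)$ is a value of the local component $\e_v$ of $\e_F$, for every finite $v$.

If $v\nmid\ell$, then $\e_v$ is unramified and the quotient is $\e_v(\gamma)$. Suppose that $v\mid\ell$, and fix $e\ge1$ such that $\e_v$ is trivial on $1+\frp_v^e$. For large $n$ we have $m\ge2e$. Then $x\mapsto\varphi_v(1+x)$ is an additive character of $\frp_v^{m-e}/\frp_v^m$, so it equals $\mathbf e_v(u_0x/\gamma)$ for a unit $u_0$. The same $u_0$ serves for $\varphi_v\e_v$. In either Gauss sum, replacing $u$ by $u(1+x)$ multiplies the summand by $\mathbf e_v((u-u_0)x/\gamma)$. Summing over $x$, we see that only the terms with $u\equiv u_0\pmod{\frp_v^e}$ contribute. The quotient is therefore $\e_v(\gamma/u_0)$.
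\end{proof}

\section{Random Euler Products}\label{section: Euler}

We now determine the distribution of the Euler products in Lemma \ref{lem: quotient} as $\chi$ runs through a Galois orbit. We need their joint distribution with the values of $\chi$.

\begin{definition}
A \emph{family} is a collection $\brho=(\rho_{\eta,k})_{\eta\in\mu,\,k\ge1}$ with $\rho_{\eta,k}\in R_k$, almost all zero. For large $n$ and $\chi\in X_n$, we put
\[
 x_\brho(\chi)=\prod_{\eta,k}L(\rho_{\eta,k}\chi^\eta,1-k),\qquad
 \Lambda_\brho(\chi)=\prod_{\eta,k}L(\rho_{\eta,k}\chi^\eta,k).
\]
\end{definition}

The subring $\Z[\mu]$ of $\Z_\ell$ is a free abelian group of finite rank, so $T=\Hom(\Z[\mu],S^1)$ is a compact connected torus. We give $\Omega=\prod_{p\ne\ell}T$ its Haar probability measure, and denote a random point by $Z=(Z_p)$. A character $\chi\in X_n$ determines a point $z(\chi)\in\Omega$ by
\[
 z_p(\chi)(\alpha)=\chi(p)^\alpha\qquad(\alpha\in\Z[\mu]).
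\]

Fix a family $\brho$. For a virtual character $\rho$, let $\rho(p^j)$ be the trace of the $j$-th power of Frobenius on the inertia invariants at $p$. For $p\neq\ell$ we define a real analytic function on $T$ by
\[
 Y_p(z)=\sum_{\eta,k}\sum_{j\ge1}\frac{\rho_{\eta,k}(p^j)}{j\,p^{jk}}\,z(j\eta).
\]
Then $\exp Y_p(z_p(\chi))$ is the Euler factor of $\Lambda_\brho(\chi)$ at $p$. The factor at $\ell$ is $1$ for large $n$. The variables $Y_p(Z_p)$ are independent, have mean zero, and are $O(1/p)$. Hence their sum converges in $L^2(\Omega)$, and we set
\[
 W_\brho(Z)=\exp\sum_{p\ne\ell}Y_p(Z_p).
\]

\begin{proposition}\label{prop: distribution}
Fix $e\ge2$ and a sequence $\chi_n\in X_n$. Let $\chi$ be uniformly distributed on the finite set $\{\chi_n^b\mid b\in1+\ell^e\Z_\ell\}$. As $n\to\infty$, the pair $(\Lambda_\brho(\chi),z(\chi))$ converges in law on $\C\times\Omega$ to $(W_\brho(Z),Z)$. Moreover, the mean of $\log^+|\Lambda_\brho(\chi)|$ is bounded.
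\end{proposition}

\begin{proof}
We write $\E_n$ for the mean over $\chi$. We first show that $z(\chi)$ becomes equidistributed in $\Omega$. A nontrivial character of $\Omega$ is given by finitely many $\alpha_p\in\Z[\mu]$, not all zero. Its value at $z(\chi)$ is $\chi(u)$, where $u=\prod_pp^{\alpha_p}$ is formed in the $\Z_\ell$-module $\Gamma$. Brumer's theorem \cite{Bru67} states that $\ell$-adic logarithms of algebraic $\ell$-adic units which are linearly independent over $\Q$ are linearly independent over $\ol\Q$. It follows that $\sum_p\alpha_p\log_\ell p\neq0$, so $u\ne1$. For large $n$ the root of unity $\chi_n(u)$ has order greater than $\ell^e$, and then $\E_n\chi(u)=0$. Weyl's criterion gives the equidistribution.

Next put $a_{\eta,k}(p^j)=\rho_{\eta,k}(p^j)/j$ for $p\neq\ell$, and $a_{\eta,k}(m)=0$ for all other $m$. These coefficients are bounded. Consider
\[
 Y(\chi)=\sum_{\eta,k}\sum_{m\ge2}a_{\eta,k}(m)\chi^\eta(m)m^{-k}.
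\]
Let $Q=\ell^{n+2}$ and $U=\exp((\log Q)^2)$. We claim that for large $n$ the series converges to a logarithm of $\Lambda_\brho(\chi)$, and that the terms with $m>U$ contribute $o(1)$ uniformly in $\chi$.

Only $k=1$ requires an argument. By \eqref{eq: Brauer}, we are reduced to a non-real Hecke character $\varphi$ of a fixed field, whose conductor has norm $Q^{O(1)}$. Such a character has no exceptional zero. The classical zero-free region and the prime number theorem \cite[Theorems 5.13 and 5.35]{IK04} give a constant $c_0>0$ such that
\[
 \sum_{N\frp^j\le x}\varphi(\frp)^j\log N\frp\ll x\exp\bigl(-c_0\sqrt{\log x}\bigr)\qquad(x\ge U).
\]
The claim follows by partial summation and Abel's theorem.

For $y\ge2$, let $B(\chi)$ be the sum of $a_{\eta,k}(m)\chi^\eta(m)m^{-k}$ over those $m\le U$ which are powers of primes greater than $y$. Here $(\eta,k)$ is fixed. The characters $\chi^\eta$ are $\ell^{n-e}$ distinct Dirichlet characters modulo $Q$. Extending the mean to all such characters and using orthogonality, we obtain
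\[
 \E_n|B(\chi)|^2\ll\sum_{r\bmod Q}\Bigl(\sum_{\substack{y<m\le U\\ m\equiv r\bmod Q}}\frac1m\Bigr)^2
 \ll\sum_{m>y}\frac1{m^2}+\frac{(1+\log U)^2}{Q}.
\]
For the second estimate, note that each residue class contains one $m\le Q$, and that its other members contribute at most $(1+\log U)/Q$. The powers exceeding $U$ of the primes $p\le y$ contribute $o(1)$. Hence
\begin{equation}\label{eq: approximation}
 \limsup_{n\to\infty}\ \E_n\Bigl|Y(\chi)-\sum_{p\le y,\ p\neq\ell}Y_p(z_p(\chi))\Bigr|^2\ll\frac1y .
\end{equation}

For fixed $y$ the finite sum is a continuous function of $z(\chi)$. Letting first $n$ and then $y$ tend to infinity, we conclude that $(Y(\chi),z(\chi))$ converges in law to $(\sum_pY_p(Z_p),Z)$. The first assertion follows on exponentiating. The second follows from \eqref{eq: approximation} with $y=2$, because $\log^+|\Lambda_\brho(\chi)|\le|Y(\chi)|$.
\end{proof}

A basis of $\Z[\mu]$ identifies $\Omega$ with a countable product of circles. We call a measurable function $W\colon\Omega\to\C$ \emph{transcendental} if $P(W(Z),Z)\ne0$ almost surely, for every nonzero polynomial $P$ in one variable whose coefficients are Laurent polynomials in finitely many coordinates of $Z$.

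\begin{lemma}\label{lem: transcendental}
If $\brho\ne0$, then $W_\brho$ is transcendental.
\end{lemma}

\begin{proof}
Choose $(\eta,k_0)$ with $\rho_{\eta,k_0}\neq0$ and $k_0$ minimal. An equality $j\eta'=\eta$ with $j\geq1$ and $\eta'\in\mu$ forces $j=1$. Hence the Fourier coefficient of $Y_p$ at the character $z\mapsto z(\eta)$ is $\sum_{k\ge k_0}\rho_{\eta,k}(p)p^{-k}$. By Chebotarev's theorem, $\rho_{\eta,k_0}(p)$ takes one and the same nonzero value for infinitely many $p$. Thus $Y_p$ is nonconstant for infinitely many $p$.

Given $P$, choose such a prime $p_0$ for which $Z_{p_0}$ does not occur in $P$, and fix all the $Z_p$ with $p\ne p_0$. For almost every such choice, $P(\,\cdot\,,Z)$ is a nonzero polynomial, and $W_\brho$ is a nonzero constant times $\exp Y_{p_0}(Z_{p_0})$. This is a nonconstant real analytic function on the connected torus $T$, so it takes each value on a set of measure zero. Fubini's theorem completes the proof.
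\end{proof}

\section{Growth of Denominators}\label{section: denominators}

The result of this section converts a limiting distribution into a lower bound for denominators. It makes no reference to $L$-functions. We continue to write $\Omega$ for a countable product of circles.

\begin{proposition}\label{prop: denominators}
Let $E$ be a totally imaginary number field. For each $n$, let $E_n/E$ be a finite extension, let $w_n\in E_n^\times$, and let $z_n$ be a sequence of roots of unity in $E_n$. For an embedding $v\colon E\to\C$, let $\iota$ be uniformly distributed among its extensions to $E_n$. Assume for every $v$ that
\begin{enumerate}
\item $(\iota w_n,\iota z_n)$ converges in law to $(W_v(Z),Z)$, where $W_v$ is a transcendental function on $\Omega$;
\item the mean of $\log^+|\iota w_n|$ is at most a constant $C$.
\end{enumerate}
Then $\|w_n\|\to\infty$.
\end{proposition}

\begin{proof}
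Choose $R\ge1$ such that $|W_v|\le R$ with probability greater than $19/20$, for every $v$. Fix $0<\kappa<1$.

\emph{Step 1: approximation.} Replace $W_v$ by zero where $|W_v|>R$, take the conditional expectation with respect to the first $r$ coordinates, and then take a Fej\'er mean. If $r$ and the order of the mean are large, we obtain a Laurent polynomial $f_v$ in $r$ variables such that
\[
 |f_v|\le R\ \text{ on }\Omega,\qquad
 \operatorname{Prob}\bigl(|W_v-f_v|<\kappa\bigr)>9/10 .
\]
We do this for one $v$ in each conjugate pair, and define $f_{\ol v}$ by conjugating the coefficients. Call an embedding $\iota\colon E_n\to\C$ above $v$ \emph{good} if $|\iota w_n-f_v(\iota z_n)|<\kappa$. This is an open condition, and $\ol\iota$ is good whenever $\iota$ is. By (1), at least nine tenths of all embeddings are good for large $n$.

\emph{Step 2: the auxiliary polynomial.} Let $d$ bound the absolute values of the exponents occurring in the $f_v$. For an integer $J\ge1$ and $0\le j\le J$, put
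\[
 B_j=\{\nu\in\Z^r\mid\textstyle\max_i|\nu_i|\le J^2+(J-j)d\}.
\]
Consider polynomials $P=\sum_{j=0}^JA_j(Z)X^j$, where $A_j$ is a Laurent polynomial over $\cO_E$ with exponents in $B_j$. We expand
\[
 vP=\sum_{j=0}^JQ_{v,j}(Z)\,(X-f_v(Z))^j,\qquad
 Q_{v,j}=\sum_{i\ge j}\binom ij f_v^{\,i-j}\,vA_i .
\]
The exponents of $Q_{v,j}$ again lie in $B_j$. Thus $(A_j)\mapsto(Q_{v,j})$ extends to a unipotent, hence volume preserving, linear automorphism of $\bigoplus_j(E\otimes\R)^{B_j}$.

As $J\to\infty$, the ratios $\#B_j/\#B_0$ tend to $1$ uniformly in $j$, whereas $\sum_j(J/3-j)=-J(J+1)/6$. For large $J$ we therefore have
\[
 \prod_{j=0}^J\bigl(\kappa^{J/3-j}\bigr)^{\#B_j}\ge1 .
\]
By Minkowski's convex body theorem there is a nonzero $P$ such that every coefficient of every $Q_{v,j}$ has absolute value at most $C_E\kappa^{J/3-j}$. Here we may take $C_E=|\operatorname{disc}E|^{1/(2[E:\Q])}$. We fix $J$ and $P$; they do not depend on $n$.

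\emph{Step 3: the norm.} Put $\beta_n=P(w_n,z_n)\in E_n$. If $\beta_n=0$ for infinitely many $n$, then the limiting law in (1) is supported on the closed set $vP=0$. This contradicts the transcendence of $W_v$. So $\beta_n\neq0$ for large $n$. The ideal $(\beta_n)$ becomes integral after multiplication by the $J$-th power of the denominator ideal of $w_n$. Hence
\begin{equation}\label{eq: lower}
 \frac{\log|N_{E_n/\Q}\beta_n|}{[E_n:\Q]}\ge-J\|w_n\| .
\end{equation}

On the other hand, let $C_J=C_E(J+1)\#B_0$. For $\iota$ above $v$, we have
\[
 |\iota\beta_n|\le C_J\,\kappa^{J/3}\max\Bigl(1,\frac{|\iota w_n-f_v(\iota z_n)|}{\kappa}\Bigr)^J .
\]
The maximum is $1$ if $\iota$ is good, and it is always at most $\kappa^{-1}(R+1)\max(1,|\iota w_n|)$. We take logarithms, average over $\iota$, and use (2) and \eqref{eq: lower}. The result is
\[
 \liminf_{n\to\infty}\|w_n\|\ge\Bigl(\frac13-\frac1{10}\Bigr)\log\frac1\kappa-\log(R+1)-C-\frac{\log C_J}{J}.
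\]
For fixed $\kappa$, the constant $C_J$ grows polynomially in $J$, so the last term disappears as $J\to\infty$. Since $R$ and $C$ do not depend on $\kappa$, we may then let $\kappa\to0$.
\end{proof}

\section{Multiplicative Independence}\label{section: independence}

Our aim here is the following theorem, which is Theorem \ref{theorem: introduction two} (1).

\begin{theorem}\label{theorem: independence}
For every nonzero family $\bth$ there is a constant $c$ such that
\[
 \lim_{n\to\infty}\ \min_{\chi\in X_n}\|x_\bth(\chi)\|_{\cQ_{n-c}}=\infty .
\]
In particular, if $S$ is a finite set of primes, then $x_\bth(\chi)$ is not an $S$-unit for large $n$ and $\chi\in X_n$.
\end{theorem}

Both this theorem and the main theorem of \S\ref{section: split} will be deduced from the next proposition.

\begin{proposition}\label{prop: key}
Let $\bth$ be a family and let $\e$ be a character of $\Gamma$ of finite order. Suppose that $\theta_{\eta,k}\e^\eta\neq\theta_{\eta,k}$ for some $(\eta,k)$. Then
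\[
 \lim_{n\to\infty}\ \min_{\chi\in X_n}\bigl\|x_\bth(\chi\e)/x_\bth(\chi)\bigr\|=\infty .
\]
\end{proposition}

\begin{proof}
Let $\ell^s$ be the order of $\e$, and put $\rho_{\eta,k}=\ell^s\theta_{\eta,k}\cdot(\e^\eta-1)$. This defines a nonzero family $\brho$. Let $\chi_n\in X_n$ be any sequence, and set
\[
 w_n=x_\brho(\chi_n)=\bigl(x_\bth(\chi_n\e)/x_\bth(\chi_n)\bigr)^{\ell^s},\qquad z_n=z(\ol\chi_n).
\]
It suffices to prove that $\|w_n\|\to\infty$.

Take a cyclotomic field $E=\Q(\zeta_m)$ containing the values of $\e$ and of all the $\theta_{\eta,k}$, with $e=\ord_\ell m\ge2$. Put $E_n=E(\zeta_{\ell^n})$. For $n\ge e$, the action on $\zeta_{\ell^n}$ gives
\begin{equation}\label{eq: Galois}
 \Gal(E_n/E)\cong(1+\ell^e\Z_\ell)/(1+\ell^n\Z_\ell).
\end{equation}
By Proposition \ref{prop: algebraic}, we have $w_n\in E_n^\times$.

Fix an embedding $v$ of $E$, and extend it to $\sigma\in G_\Q$. As $\iota$ runs through the extensions of $v$ to $E_n$, the character $\chi'=\ol\chi_n^{\,\iota}$ runs once through $\{(\ol\chi_n^{\,\sigma})^b\mid b\in1+\ell^e\Z_\ell\}$. Let $\brho'$ be the nonzero family with components $\ol{\rho_{\eta,k}^{\,\sigma}}$. It depends only on $v$. For large $n$, Proposition \ref{prop: algebraic} and Lemma \ref{lem: quotient} give
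\[
 \iota w_n=\Lambda_{\brho'}(\chi'),\qquad \iota z_n=z(\chi').
\]
Proposition \ref{prop: distribution} and Lemma \ref{lem: transcendental} now show that the hypotheses of Proposition \ref{prop: denominators} hold with $W_v=W_{\brho'}$.
\end{proof}

We will repeatedly use the following observation. Let $y\neq0$ belong to an abelian extension of $\Q$, and let $\sigma$ lie in the decomposition group of $p$. Then $\sigma$ fixes every prime above $p$, so $y^\sigma/y$ is a unit at all these primes.

\begin{proof}[Proof of Theorem \ref{theorem: independence}]
Some $\theta_{\eta,k}$ is nonzero on a nonempty open subset of $G_\Q$. Such a set is not contained in $G_{\Q_\infty}$. Hence there is a character $\e$ of $\Gamma$, say of order $\ell^s$, to which Proposition \ref{prop: key} applies. Let $E$ and $E_n$ be as in its proof, and let $f=[E:\Q]$.

For large $n$ and $\chi\in X_n$, we have $\chi\e=\chi^a$ with $a\equiv1\pmod{\ell^{n-s}}$. Let $\sigma_a\in\Gal(E_n/E)$ correspond to $a$ under \eqref{eq: Galois}. With $x=x_\bth(\chi)$, we have
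\[
 w:=x_\bth(\chi\e)/x_\bth(\chi)=x^{\sigma_a}/x .
\]
Since $E_n/E$ is totally ramified above $\ell$, the element $\sigma_a$ lies in the decomposition group of $\ell$. For $p\neq\ell$, the decomposition group contains the element $p^f$ of the cyclic group \eqref{eq: Galois}. It therefore contains $\sigma_a$ unless $p^f\equiv1\pmod{\ell^{n-s}}$. This congruence implies $p\in\cQ_{n-c}$, where $c=s+\ord_\ell f$. Consequently
\[
 \|w\|=\|w\|_{\cQ_{n-c}}\le2\|x\|_{\cQ_{n-c}},
\]
and the theorem follows from Proposition \ref{prop: key}.
\end{proof}

\begin{corollary}\label{cor: fields}
Let $\theta\in R_k$ be nonzero, and let $S$ be a finite set of primes. For large $n$, all $\chi\in X_n$ and all $\sigma\in G_\Q$, the quotient
\[
 L(\theta\chi,1-k)^\sigma/L(\theta\chi,1-k)
\]
is an $S$-unit if and only if $(\theta\chi)^\sigma=\theta\chi$. In particular, $L(\theta\chi,1-k)$ generates the same field over $\Q$ as the values of $\theta\chi$.
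\end{corollary}

\begin{proof}
If $\sigma$ fixes $\theta\chi$, the quotient is $1$. For the converse, choose $\e$ of order $\ell^s$ with $\theta\e\ne\theta$, and take $E$ and $E_n$ as before. Let $H\subset\Gal(E_n/\Q)$ be the subgroup of those $\sigma$ for which the quotient is an $S$-unit.

Apply Theorem \ref{theorem: independence} to the family whose only nonzero component is $\theta\e-\theta$, placed at $(1,k)$. For large $n$ it shows that $H$ does not contain the element $\sigma_a$ with $\chi^a=\chi\e$. This element has order $\ell^s$ in the cyclic $\ell$-group $\Gal(E_n/E)$. Hence $\#H<\ell^s[E:\Q]$.

Now let $\sigma\in H$, and write $\chi^\sigma=\chi^b$. The order of $b$ modulo $\ell^n$ is bounded, so $b\equiv\eta\pmod{\ell^{n-C}}$ for some $\eta\in\mu$ and a constant $C$. Thus $\chi^\sigma=\chi^\eta\e'$, where the order of $\e'$ divides $\ell^C$. The quotient in question is
\[
 L(\theta^\sigma\e'\chi^\eta,1-k)/L(\theta\chi,1-k)=x_{\bth'}(\chi),
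\]
where $\bth'$ is the sum of $\theta^\sigma\e'$ placed at $(\eta,k)$ and $-\theta$ placed at $(1,k)$. Only finitely many families $\bth'$ arise in this way. For large $n$, Theorem \ref{theorem: independence} therefore forces $\bth'=0$. This means that $\eta=1$ and $\theta^\sigma\e'=\theta$, so $(\theta\chi)^\sigma=\theta\chi$.
\end{proof}

\begin{remark}\label{rem: JLS}
Let $\psi$ be a totally odd Hecke character of a totally real field $F$. Jun, Lee and Sun asked whether $L(\psi\chi_F,0)$ generates $E_0(\psi,\chi)$ over a certain fixed field $E_0=\Q(\zeta_{\ell^{n_0}(\ell-1)})$, for almost all even Dirichlet characters $\chi$ of $\ell$-power conductor; see \cite[\S1]{KS24}. Kwon and Sun determined the field generated over $E_0$ when $F$ is a solvable Galois extension of $\Q$ and $\ell$ is odd and prime to the discriminant and the conductor.

Corollary \ref{cor: fields} removes these hypotheses and applies over $\Q$, since the part of $\chi$ of order prime to $\ell$ can be absorbed into $\psi$. The field generated is that of the values of $(\Ind_F^\Q\psi)\chi$. The question as posed has a negative answer in general. Take $\ell=3$ and $F=\Q(\sqrt{401})$, which has class number $5$. Let $\psi$ be the product of a class group character of order $5$ and the quadratic character of $F(\sqrt{-1})/F$. Then $\Ind\psi=\Ind\ol\psi$, so the automorphism which inverts $\zeta_5$ and fixes $E_0(\chi)$ also fixes $L(\psi\chi_F,0)$.
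\end{remark}

\begin{corollary}\label{cor: determination}
Let $K$ and $K'$ be CM fields which meet $\Q_\infty$ in $\Q$, and let $N\ge1$. Suppose that for infinitely many $n$, the $\Gamma$-modules
\[
 \bigl(\Cl(K_n)\otimes\Z[1/2N]\bigr)^-\quad\text{and}\quad\bigl(\Cl(K'_n)\otimes\Z[1/2N]\bigr)^-
\]
are isomorphic. Then $\zeta_K/\zeta_{K^+}=\zeta_{K'}/\zeta_{K'^+}$. If both fields are Galois over $\Q$, then $K=K'$.
\end{corollary}

\begin{proof}
We use the following theorem of Wiles \cite{Wil90a,Wil90b}, which is also a special case of \cite[Theorem 1.4]{DK23}. Let $H$ be a CM field which is abelian over a totally real field $F$, and let $\varphi$ be an odd character of $\Gal(H/F)$. Let $\frp$ be a prime of $\Q(\varphi)$ dividing neither $[H:F]$ nor the number of roots of unity in $H$. Then the $\varphi$-component of $\Cl(H)\otimes\Z[\varphi]_\frp$ has length $\ord_\frp L(\ol\varphi,0)$.

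Let $\theta,\theta'\in R_1$ be induced from the quadratic characters of $K/K^+$ and $K'/K'^+$. Let $S$ consist of the primes which divide $2\ell N$ or ramify in $KK'$. For the given values of $n$ and $\chi\in X_n$, the quoted theorem shows that $L((\theta-\theta')\chi,0)$ is an $S$-unit. By Theorem \ref{theorem: independence} we have $\theta=\theta'$, which is the first assertion. If $K$ is Galois over $\Q$, then the representation with character $\theta$ has kernel $G_K$. This gives the second assertion.
\end{proof}

\section{Completely Split Prime Divisors}\label{section: split}

From now on $\ell$ is odd, so that $(\Z/\ell^n\Z)^\times$ is cyclic. We use this to pass from the sets $\cQ_m$ to the sets $\cP_m$, and to make the constant in the exponent explicit.

\begin{theorem}\label{theorem: main}
Let $F$ be a totally real field, let $k\ge1$, and let $\psi$ be a finite Hecke character of $F$ with sign $(-1)^k$ at every real place. Let $M$ be the Galois closure over $\Q$ of the field cut out by $\psi$, and write $M\cap\Q_\infty=\Q_t$. Then
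\[
 \lim_{n\to\infty}\ \min_{\chi\in X_n}\|L(\psi\chi_F,1-k)\|_{\cP_{n-t}}=\infty .
\]
\end{theorem}

The proof uses an element of the group ring which removes all other primes. For $b\in\Z_\ell^\times$, let $\sigma_b$ denote the automorphism of $\Q(\zeta_{\ell^\infty})$ which raises the $\ell$-power roots of unity to the power $b$. For each prime $r\mid\ell-1$, choose $\eta_r\in\mu$ of order $r$, and put
\[
 D=\prod_{r\mid\ell-1}(1-\sigma_{\eta_r})=\sum_{\eta\in\mu}n_\eta\sigma_\eta .
\]
Products of distinct sets of the $\eta_r$ have distinct orders. Hence $n_1=1$, and $|n_\eta|\le1$ for all $\eta$.

\begin{lemma}\label{lem: sieve}
Let $n\ge t+2$, and let $a$ have order $\ell^{t+1}$ modulo $\ell^n$. For every $x\in\Q(\zeta_{\ell^n})^\times$, we have
\[
 \|x^{D(\sigma_a-1)}\|\le2(\ell-1)\,\|x\|_{\cP_{n-t}} .
\]
\end{lemma}

\begin{proof}
Let $p\notin\cP_{n-t}$. If $p=\ell$, its decomposition group is all of $(\Z/\ell^n\Z)^\times$. Otherwise it is generated by $p$, and its order does not divide $\ell^t$. In both cases the order is divisible either by $\ell^{t+1}$ or by a prime $r\mid\ell-1$. As $(\Z/\ell^n\Z)^\times$ is cyclic, the decomposition group contains $a$ or some $\eta_r$. Therefore $x^{D(\sigma_a-1)}$ is a unit above $p$. Its size thus equals its size at $\cP_{n-t}$. It is a product of at most $2(\ell-1)$ conjugates of $x^{\pm1}$, and the inequality follows.
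\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
Put $\theta=\sum_{\psi'}\Ind_F^\Q\psi'$, where $\psi'$ runs through the conjugates of $\psi$ over $\Q(\zeta_{\ell^\infty})$. Then $\theta\in R_k$ takes its values in $\Q(\zeta_{\ell^\infty})$. For large $n$ and $\chi\in X_n$, the number
\[
 x=L(\theta\chi,1-k)
\]
lies in $\Q(\zeta_{\ell^n})^\times$, and is a product of a fixed number of conjugates of $L(\psi\chi_F,1-k)$. It therefore suffices to show that $\|x\|_{\cP_{n-t}}\to\infty$ uniformly in $\chi$.

Define a family $\bth$, concentrated in the given weight $k$, by $\theta_{\eta,k}=n_\eta\theta^{\sigma_\eta}$. By Proposition \ref{prop: algebraic}, we have $x_\bth(\chi)=x^D$. Fix $\e\in X_{t+1}$. Since $\Q_{t+1}\not\subset M$, the character $\e$ is nontrivial on $G_M$. On that subgroup $\theta$ is equal to its degree, which is positive. Thus $\theta_{1,k}=\theta$ satisfies $\theta\e\neq\theta$.

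Write $\chi\e=\chi^a$. Then $a$ has order $\ell^{t+1}$ modulo $\ell^n$, and for large $n$ the automorphism $\sigma_a$ fixes the values of all the $\theta_{\eta,k}$. Hence
\[
 x^{D(\sigma_a-1)}=x_\bth(\chi\e)/x_\bth(\chi).
\]
By Proposition \ref{prop: key}, the size of the right side tends to infinity uniformly in $\chi$. Lemma \ref{lem: sieve} now gives the theorem.
\end{proof}

\begin{corollary}\label{cor: class numbers}
Consider one of the following two sequences.
\begin{enumerate}
\item $K$ is a CM field, and $H_n=h_n^-$.
\item $K$ is totally real, $k\ge2$ is even, and $H_n$ is the order of the $K$-group $K_{2k-2}(\cO_{K_n})$.
\end{enumerate}
Suppose that the Galois closure of $K$ meets $\Q_\infty$ in $\Q_t$, and put
\[
 P_n=\prod_{p\equiv1\bmod\ell^{n-t}}p^{\ord_p(H_n/H_{n-1})}.
\]
Then $P_n$ is an integer dividing $H_n$ for large $n$, and $P_n^{1/[K_n:\Q]}\to\infty$.
\end{corollary}

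\begin{proof}
In case (1), let $F=K^+$ and $k=1$, and let $\psi$ be the quadratic character of $K/F$. In case (2), let $F=K$ and $\psi=1$.

There is a finite set $S$ of primes, independent of $n$, outside which $H_n$ and $L(\psi|_{G_{F_n}},1-k)$ have the same valuations. In case (1) this is the analytic class number formula, since the number of roots of unity in $K_n$ involves only $2$, $\ell$ and primes ramified in $K$. In case (2), the theorems of Wiles and of Voevodsky and Rost show that $H_n$ equals $w_k(F_n)|\zeta_{F_n}(1-k)|$ up to a power of $2$, where $w_k(F_n)=\#H^0(F_n,\Q/\Z(k))$; see \cite{Wil90a} and \cite[Chapter VI, \S8]{Wei13}. A prime $p$ which divides $w_k(F_n)$ is either ramified in $F_n$ or satisfies $p-1\mid k$, so it lies in a fixed finite set.

Write $F\cap\Q_\infty=\Q_s$. For $n>s$, each faithful character of $\Gal(F_n/F)$ is the restriction of exactly $\ell^s$ members of $X_n$. Fix $\chi\in X_n$, and put $x=L(\psi\chi_F,1-k)\in\Q(\zeta_{\ell^n})$. For $p\notin S$, we obtain
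\[
 \ell^s\ord_p(H_n/H_{n-1})=\ord_pN_{\Q(\zeta_{\ell^n})/\Q}(x).
\]
For large $n$, the set $\cP_{n-t}$ contains no prime of $S$ and no prime below the conductor of $\psi\chi_F$. By Proposition \ref{prop: algebraic} (2), $x$ is then integral above $\cP_{n-t}$. Hence $P_n$ is an integer, it divides $H_n$, and
\[
 \log P_n=(\ell-1)\ell^{\,n-s-1}\,\|x\|_{\cP_{n-t}}.
\]
Since $[K_n:\Q]\le[K:\Q]\ell^n$, the assertion follows from Theorem \ref{theorem: main}.
\end{proof}

In case (1), $\log h_n^-$ has order of magnitude $n\ell^n$, and we have shown that $\ell^{-n}\log P_n\to\infty$. Whether $\log P_n$ is a positive proportion of $\log h_n^-$ is not decided by our argument.

\end{document}
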